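# Quantum branch-and-bound in $\widetilde O(\sqrt{Td})$ queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a branch-and-bound tree of depth $d$ in which $T$ nodes have cost at most the optimum. We give a quantum algorithm that finds an optimal solution with $\sqrt{Td}\,\operatorname{polylog}(d)$ queries. It only compares costs, so its complexity does not depend on their range $c_{\max}$. This improves Montanaro's bound $\widetilde O(\sqrt T d^{3/2}\log c_{\max})$ and the later bound $\widetilde O(\sqrt T d\log c_{\max})$, and is optimal up to a factor polylogarithmic in $d$. We also give an optimal quantum depth-first search, with no logarithmic factors.

## 1. Introduction

We use Montanaro's model [1]. A rooted tree $\mathcal T$ has bounded degree and depth at most a known $d\ge2$. A query to a node returns its cost and its ordered list of children. Costs do not decrease from parent to child. A *solution* is a leaf of finite cost.

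Let $c_{\min}$ be the least cost of a solution, and let $T_{\min}$ be the number of nodes of cost at most $c_{\min}$. If there is no solution, put $c_{\min}=\infty$ and $T_{\min}=|\mathcal T|$.

### Previous results

For integer costs in $[0,c_{\max}]\cup\{\infty\}$, Montanaro [1] finds an optimal solution with $\widetilde O(\sqrt{T_{\min}}\,d^{3/2}\log c_{\max})$ queries. He notes the lower bound $\Omega(\sqrt{T_{\min}d})$ and asks whether the dependence on depth can be improved by up to a factor of $d$.

The best later bound I know is
$$\widetilde O\big(\sqrt{T_{\min}}\;d\,\log c_{\max}\big).$$
It is stated by Chakrabarti, Minssen, Yalovetzky and Pistoia [2], using the search algorithm of Apers, Gilyén and Jeffery [3]. They also match a classical heuristic search that expands $Q$ nodes using $\widetilde O(\sqrt Q\,d\log(c_{\max}h_{\max}))$ queries, where $h_{\max}$ bounds the heuristic's values.

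In a tree with $T$ nodes, a marked node can be *detected* with $O(\sqrt{Td})$ queries [4, 5]; see [6, 7] for weighted versions. The algorithms of [3, 8] for *finding* one lose factors polylogarithmic in $T$ or in the number of marked nodes. When depth-first search succeeds after $Q$ nodes, Ambainis and Kokainis [9] use $\widetilde O(\sqrt Q\,d^{3/2})$ queries, and [2] improves this in some regimes.

These logarithms matter. Search trees usually have exponential size, so $\log T$ is of order $d$. If exponentially many costs are distinct, then $\log c_{\max}=\Omega(d)$ as well.

### New results

Put $\mathcal L(d,\varepsilon)=\log^{13/2}d\cdot\log(d/\varepsilon)$.

**Theorem 1.** There is a quantum algorithm that, with probability at least $1-\varepsilon$, returns a minimum-cost solution, or correctly reports that there is none, within
$$O\big(\sqrt{T_{\min}\,d}\;\mathcal L(d,\varepsilon)\big)$$
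queries. It needs no bound on $T_{\min}$, and the costs may come from any totally ordered set.

The same bound applies to the heuristic searches of [2]. Such a search repeatedly expands the active (discovered but unexpanded) node of least priority. The priority of a node is determined by $O(1)$ queries at each node on its root path. Ties are broken by a fixed rule of the same kind, such as preorder.

**Theorem 2.** Suppose such a search stops after $Q$ expansions under one of two rules:

- (a) it expands a marked node;
- (b) its best discovered solution costs at most $\eta$ more than the cheapest active node.

Then, with probability at least $1-\varepsilon$, a quantum algorithm that does not know $Q$ finishes within $O(\sqrt{Qd}\,\mathcal L(d,\varepsilon))$ queries. In case (a) it returns the same node. In case (b) it returns a solution of cost at most $c_{\min}+\eta$.

In two settings we remove the factor $\mathcal L$.

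**Theorem 3.**

- (a) Given $Q$ such that the first marked node in depth-first order is among the first $Q$ nodes, that node can be found with bounded error using $O(\sqrt{Qd})$ queries. The number of marked nodes is arbitrary.
- (b) Given $T\ge T_{\min}$, branch-and-bound with integer costs can be solved with bounded error using $O(\sqrt{Td}\log(c_{\max}+2))$ queries.

The lower bound recalled in Section 6 shows that Theorem 3(a) is optimal, and that Theorem 1 is optimal up to $\operatorname{polylog}(d)$. This answers Montanaro's question. All bounds count queries; I do not analyse gate counts.

### Methods and credit

Section 3 constructs a quantum walk that distinguishes left from right and delivers its amplitude to the *first* marked node. It uses flows and potentials as in Belovs's electric networks [5], with an added antisymmetric coupling (a gyrator, in circuit theory). The analysis uses the transducers of Belovs, Jeffery and Yolcu [10].

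Section 4 replaces binary search on costs by a recursion on depth that loses no constant factor per level. It borrows the use of lower and upper thresholds from classical heap selection [11]. From Chan [12] it borrows the idea of solving a few random subproblems and only testing the rest.

## 2. Conventions

**Records.** Every node counts as its own ancestor. We represent a node $v$ by its *record*. This consists of the path from the root to $v$, together with the query answers at all ancestors of $v$ and at their siblings. For Theorem 2 it also holds the answers needed to compute their priorities.

Moving reversibly between the records of a node and a specified child takes $O(1)$ queries. Depth and preorder comparisons can be read from records without queries. So can the record of any sibling of an ancestor.

**Orders.** A total order $<$ on nodes is *admissible* if parents precede their children and two nodes can be compared from their records without queries. The main example orders by cost and breaks ties by preorder. A *threshold* is a node or $\pm\infty$. For a set $F$ of nodes, write
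$$F(\theta)=\{v\in F:v\le\theta\}.$$

We may assume that every node has at most two children. Otherwise, replace the node by a binary gadget whose extra nodes come immediately after it in the order. Depths and ranks grow by a constant factor.

**Accessible sets.** The algorithm keeps a classical list of records of *known* nodes, initially just the root. A set $Y$ of nodes with positive weights $\omega$ is *accessible* if:

- membership and weights can be computed from a record and stored classical data, without queries;
- every node of $Y$ is known or has its parent in $Y$.

Thus $Y$ is a forest whose roots are known. Its *DFS order* traverses its components one after another, each in preorder. Define
$$\omega(Y)=\sum_{v\in Y}\omega(v),\qquad r(Y)=\max_P\sum_{v\in P\cap Y}\frac1{\omega(v)},$$
where $P$ ranges over root-to-leaf paths of $\mathcal T$.

## 3. Quantum depth-first search

**Lemma 4 (First).** Let $Y$ be accessible, with marks computable from records, and let $W,R\ge1$. There is an algorithm that makes $O(\sqrt{WR})$ queries and returns either a marked node of $Y$ or $\bot$.

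Suppose that $z$ is the first marked node in DFS order, that the nodes up to and including $z$ have total weight at most $W$, and that $r(Y)\le R$. Then the algorithm returns $z$ with probability at least $0.9$.

**Proof.** Add a node $\rho$ whose children are the roots of $Y$. In this tree, delete all strict descendants of marked nodes. Give each remaining marked node $v$ one new child $v^*$, called an *exit*.

Put $\kappa=\frac12\sqrt{R/W}$. Let $x_v=\sqrt{\kappa\,\omega(v)}$ for $v\in Y$, and let $x_v=1$ for $\rho$ and the exits. To real numbers $\phi_v,f_v$ associate
$$\alpha_v=\tfrac12(x_v\phi_v+f_v/x_v),\qquad \beta_v=\tfrac12(x_v\phi_v-f_v/x_v).$$
This change of variables is invertible, and $\alpha_v^2-\beta_v^2=\phi_vf_v$.

*Local operators.* For a non-exit $v$ with children $u_1,\dots,u_k$, where $k\ge0$, consider the equations
$$f_v=\sum_j f_{u_j},\qquad \phi_{u_i}=\phi_v+\sum_{j>i}f_{u_j}-\sum_{j<i}f_{u_j}\quad(1\le i\le k).\tag{1}$$
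Their solution space has dimension $k+1$. In $\sum_i\phi_{u_i}f_{u_i}$ the cross terms cancel, leaving $\phi_vf_v$. Hence every solution satisfies
$$\alpha_v^2+\sum_i\beta_{u_i}^2=\beta_v^2+\sum_i\alpha_{u_i}^2.$$
In particular, a solution with $(\alpha_v,\beta_{u_1},\dots,\beta_{u_k})=0$ is zero. These $k+1$ numbers therefore parametrize the solutions, and
$$S_v:(\alpha_v,\beta_{u_1},\dots,\beta_{u_k})\longmapsto(\beta_v,\alpha_{u_1},\dots,\alpha_{u_k})$$
is a well-defined orthogonal matrix. It depends only on $x_v,x_{u_1},\dots,x_{u_k}$.

*The walk.* Take orthonormal vectors $|v{\downarrow}\rangle,|v{\uparrow}\rangle$ for each node. For $\rho$ and for each exit, identify the two vectors and write $|v\rangle$. Let $\mathcal H$ be the span of these identified vectors.

Regard $S_v$ as a map
$$\operatorname{span}\{|v{\downarrow}\rangle,|u_1{\uparrow}\rangle,\dots,|u_k{\uparrow}\rangle\}\to\operatorname{span}\{|v{\uparrow}\rangle,|u_1{\downarrow}\rangle,\dots,|u_k{\downarrow}\rangle\}.$$
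The domains partition the basis, and so do the ranges. Thus $S=\bigoplus_vS_v$ is unitary.

To implement $S$, store a basis vector in the domain of $S_v$ as the record of $v$ and an index in $\{0,\dots,k\}$. Compute the children's data, apply $S_v$ to the index, and uncompute. Then move to the other end of the indicated edge, unless the vector lies in $\mathcal H$. This takes $O(1)$ queries. At $\rho$ no queries are needed, because its children are known.

*A global solution.* Set
$$(\phi_v,f_v)=\begin{cases}(1,1)&\text{on the path from $\rho$ to $z^*$},\\ (2,0)&\text{off this path and before $z$ in DFS order},\\ (0,0)&\text{otherwise.}\end{cases}$$
This satisfies (1) at every non-exit. At $\rho$ and $z^*$ we have $(\alpha,\beta)=(1,0)$. At every other exit $(\alpha,\beta)=(0,0)$, because $z$ is the first marked node.

Let $\xi=\sum_v(\alpha_v|v{\downarrow}\rangle+\beta_v|v{\uparrow}\rangle)\in\mathcal H^\perp$, summed over the remaining nodes of $Y$. Then
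$$S(|\rho\rangle+\xi)=|z^*\rangle+\xi,\tag{2}$$
and
$$\|\xi\|^2=\tfrac12\sum_v\big(x_v^2\phi_v^2+f_v^2/x_v^2\big)\le2\kappa W+\frac R{2\kappa}=2\sqrt{WR}.$$

*The algorithm.* We follow [10]. Let $N=\lceil80\sqrt{WR}\rceil$ and work in $\mathcal H^{\oplus N}\oplus\mathcal H^\perp$. Start in the uniform superposition of the $N$ copies of $|\rho\rangle$. For $j=1,\dots,N$, apply $S$ to the $j$th copy of $\mathcal H$ together with $\mathcal H^\perp$. Then measure. If the result is an exit $v^*$, return $v$; otherwise return $\bot$.

Suppose $\xi/\sqrt N$ were added to the initial vector. By (2), the final vector would be exactly the uniform superposition of the copies of $|z^*\rangle$, plus $\xi/\sqrt N$. So the actual final state is within $2\|\xi\|/\sqrt N$ of that superposition. The failure probability is at most $4\|\xi\|^2/N\le0.1$. ∎

We obtain sampling and counting by marking nodes at random, in the spirit of Valiant–Vazirani isolation. The marks are pairwise independent functions of a node's position, and are fixed classically before each run.

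**Lemma 5.** Let $Y$ be accessible with $r(Y)\le R$.

- **(Draw)** If $\omega(Y)\le W$, then $O(\sqrt{WR})$ queries suffice to return a node of $Y$ or $\bot$, so that each $v\in Y$ is returned with probability at least $\omega(v)/(5W)$.
- **(Count)** Suppose $Y=A\sqcup F$, where membership in $F$ is computable from records, $\omega(A)\le W$, and $\omega=1$ on $F$. For an integer $k\ge1$, $O(\sqrt{(W+k)R}\log(1/\delta))$ queries suffice to answer "large" or "small". Except with probability $\delta$, "large" implies $|F|\ge k$ and "small" implies $|F|<2k$.

**Proof.** For Draw, mark each $v$ with probability $\omega(v)/(2W)$ and run First. Given that $v$ is marked, some other node is marked with probability at most $1/2$. So $v$ is returned with probability at least $0.9\,\omega(v)/(4W)$.

For Count, mark each node of $F$ with probability $1/(8k)$ and run First with weight bound $W+2k$. If $|F|<k$, a node is returned with probability at most $1/8$.

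If $|F|\ge2k$, inclusion–exclusion shows that the first $2k$ nodes of $F$ in DFS order contain a mark with probability at least $1/4-1/32$. A node is then returned with overall probability at least $0.9\cdot7/32>3/16$. So $O(\log(1/\delta))$ repetitions distinguish the two cases. ∎

Given a set of nodes called *splitters*, a *gap* is a maximal interval of the preorder of $\mathcal T$ that contains no splitter.

**Lemma 6 (Split).** Let $X$ be accessible with $\omega(X)\le W$ and $r(X)\le R$. Let $K,\lambda$ be positive integers with $2K\le e^\lambda$. With $O(K\lambda\sqrt{WR})$ queries we can choose at most $160K$ splitters in $X$ and enlarge the known list so that:

1. except with probability $e^{-\lambda}$, every gap $J$ has $\omega(X\cap J)\le W/K$;
2. for every accessible $Y$ and every union $J$ of gaps, $Y\cap J$ is accessible.

**Proof.** Run Draw $160K\lambda$ times. Sort the returned nodes in preorder, with multiplicity, and keep every $\lambda$th entry. Make all children of all ancestors of the splitters known. By the definition of records, this costs $O(1)$ queries per splitter.

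For (1), lay out $X$ in preorder as consecutive half-open segments of lengths $\omega(v)$, starting at $0$. A *cell* is an interval $[jW/2K,(j+1)W/2K)$, with $j$ an integer, contained in $[0,\omega(X))$. There are at most $2K$ cells.

A draw returns a node meeting a given cell with probability at least $1/(10K)$. The expected number of such draws is therefore at least $16\lambda$. By the Chernoff bound there are at least $\lambda$ of them, except with probability $e^{-2\lambda}$. They are consecutive in the sorted list, so one is kept.

Hence, except with probability $e^{-\lambda}$, every cell meets a splitter. A gap of weight at least $W/K$ would contain a whole cell, which is then impossible.

For (2), suppose $v$ lies in a gap and its parent $u$ does not lie in that gap. Then some splitter lies in the preorder interval from $u$ to $v$. The descendants of $u$ form a preorder interval, so $u$ is an ancestor of that splitter. Hence $v$ is known. ∎

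**Proof of Theorem 3.** Part (a) is Lemma 4 with unit weights, $W=Q$ and $R=d+1$.

For (b), let $Y_c$ be the accessible set of nodes of cost at most $c$. To decide whether $c\ge c_{\min}$, run Count on $Y_c$ with $A=\emptyset$, $k=T+1$ and $\delta=0.1$. Also run First on $Y_c$ with solutions marked and $W=2k$. Answer yes if Count says "large" or First finds a solution.

If $c<c_{\min}$, then $|Y_c|<k$ and $Y_c$ has no solution. If $c\ge c_{\min}$, then either $|Y_c|\ge2k$ or the hypotheses of First hold. In all cases the answer is correct with probability at least $0.9$.

Binary search among $N$ values, with comparisons that err independently with probability at most $0.1$, needs $O(\log N)$ comparisons for any fixed error probability [13]. This finds $c_{\min}$. If it is finite, one more call to First finds a solution in $Y_{c_{\min}}$. ∎

## 4. Approximate selection

Fix an admissible order. Call a threshold $\theta$ *$s$-correct for $F$* if
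$$|F(\theta)|\le3s,\qquad\text{and}\qquad\theta=\infty\ \text{ or }\ |F(\theta)|\ge s.$$

**Proposition 7.** For $s$ a power of two, an $s$-correct threshold for $\mathcal T$ can be found with probability at least $2/3$ using $O(\sqrt{sd}\log^{13/2}d)$ queries.

The idea is to solve subproblems with half the size budget and half the height. A subproblem proposes a lower and an upper threshold, and we check both in the larger problem.

- If the lower proposal is too high, it safely prunes all levels of the subproblem. We gain depth.
- If the upper proposal is too low, many new nodes lie below it. We gain rank.
- Otherwise we inherit the subproblem's progress.

All three outcomes guarantee the same gain in a potential that combines rank and depth.

### 4.1 Parameters and instances

Let $D$ be the least power of two exceeding $d$. Let $\lambda=\lceil c_0\log_2D\rceil$ for a sufficiently large absolute constant $c_0$. Set
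$$\gamma=2^{16},\qquad\Gamma=8\gamma+2,\qquad n=\gamma\lambda,\qquad\Lambda=1+2\Gamma\lambda.$$
Let $M$ be the least power of two with $M\ge(12n\lambda)^2$, and put $m=\gamma M$. Thus $n,\Lambda=\Theta(\lambda)$ and $M,m=\Theta(\lambda^4)$. For large $c_0$ we have $768M\le e^\lambda$. Every call to Count uses $\delta=e^{-\lambda}$.

Let $s$ and $\ell\le D$ be powers of two. An *instance of type $(s,\ell)$* is a pair of disjoint node sets $(A,F)$ such that:

- $A$ and $A\cup F$ are accessible;
- $F$ has unit weights and lies in $\ell$ specified consecutive levels of $\mathcal T$;
- weights on $A$ are at least $1$, $\omega(A)\le\Lambda s$, and $r(A)\le\ell$.

We select from $F$; the set $A$ serves only to reach it. Write $F(\theta,b)$ for the part of $F(\theta)$ in the first $b$ of the specified levels. It equals $F(\theta)$ when $b\ge\ell$. Because parents precede children, $A\cup F(\theta,b)$ is accessible. Also $r(A\cup F)\le2\ell$.

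To *check* a threshold $\theta$, declare it *high* if $\theta=\infty$ or if Count on $A\sqcup F(\theta)$ with $k=s$ says "large". Otherwise declare it *low*. Unless Count errs,
$$\text{high}\ \Rightarrow\ \theta=\infty\text{ or }|F(\theta)|\ge s,\qquad\text{low}\ \Rightarrow\ \theta\ne\infty\text{ and }|F(\theta)|<2s.\tag{3}$$

We prove the following by induction on $s$.

**Claim.** For some $B=O(\lambda^{13/2})$ there is a procedure Select that makes at most $B\sqrt{s\ell}$ queries. On any instance of type $(s,\ell)$, it returns an $s$-correct threshold for $F$ with probability at least $2/3$.

Proposition 7 is the case $A=\emptyset$, $F=\mathcal T$, $\ell=D$.

Every subroutine is given a fixed query budget. The query bounds therefore hold even if an earlier error has invalidated a weight bound. Each recursive call uses its own copy of the known list.

### 4.2 The case $s\le M\ell$

Enumerate $A$ classically, starting from its known nodes. Form a pool of the nodes of $F$ that are known or have a parent in $A$. Repeatedly remove the least node of the pool and insert its children in $F$, ignoring duplicates.

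This lists $F$ in increasing order. Return the $s$th node, or $\infty$ if there is none. Since $|A|\le\Lambda s$, the cost is $O(\Lambda s)=O(\lambda^3\sqrt{s\ell})$.

### 4.3 States and rounds

From now on $w=s/\ell>M$. The recursion on depth halves $s$ and $\ell$ together, so it preserves $w$. Put
$$C_\ell=2\Lambda+1+2\Gamma\log_2\ell\le3\Lambda.$$

A *state* $(L,U,b)$ consists of two thresholds and a nonnegative integer. We do not require $L<U$. A state is *$j$-valid* for an instance of type $(s,\ell)$ if:

- **(V1)** $|F(L)|\le2s$;
- **(V2)** $U=\infty$ or $|F(U)|\ge s$;
- **(V3)** $|F(U,b)|\le jC_\ell s/2$;
- **(V4)** $b\le j\ell/2\le|F(L)|/w+b$.

The initial state $(-\infty,\infty,0)$ is $0$-valid. We define a procedure **Advance** that returns a $2$-valid state.

For $\ell=1$, Advance returns $(-\infty,U,1)$, where $U$ is the $s$th smallest known node of $F$, or $\infty$ if there is none. This needs no queries. Since $F$ lies in one level, each of its nodes that is not known has its parent in $A$. Hence $|F(U)|\le s+2|A|\le C_1s$, and the state is $2$-valid.

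For $\ell\ge2$, Advance applies two *rounds* to the initial state. A round acts on $(L,U,b)$ as follows. Put $t=s/M$.

**Step 1: split.** Define
$$X=A\cup F(L)\cup F(U,b),\qquad G=F(U,b+\ell/2)\setminus X.$$
Apply Split to $X$ with $W=12\Lambda s$, $R=2\ell$ and $K=384M$. There are at most $160K+1\le m$ gaps. Pad with empty gaps to get $J_1,\dots,J_m$.

Put $X_i=X\cap J_i$ and $G_i=G\cap J_i$. In the sub-instances below, multiply the weights on $X_i$ by $4$.

**Step 2: propose.** Independently $n$ times, choose $i\in\{1,\dots,m\}$ uniformly and run Select on $(X_i,G_i)$ with type $(t,\ell/2)$. Check each output in $(A,F)$. Let $V$ be the least high output, or $\infty$ if there is none.

**Step 3: find the heavy gaps.** For each $i$, run Count on $X_i\sqcup G_i(V)$ with $k=4t$. Call $i$ *heavy* if the answer is "large". Let $A'$ and $F'$ be the unions of the $X_i$ and of the $G_i$, respectively, over heavy $i$.

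**Step 4: recurse.** Run Advance on $(A',F')$ with type $(s/2,\ell/2)$, obtaining $(L',U',b')$. Check $L'$ and $U'$ in $(A,F)$. The new state is given by the table.

| Case | $L^+$ | $U^+$ | $b^+$ |
|---|---|---|---|
| I: $L'$ high | $L$ | $\min(U,V,L')$ | $b+\ell/2$ |
| II: $L'$ low, $U'$ low | $\max(L,U')$ | $\min(U,V)$ | $b$ |
| III: $L'$ low, $U'$ high | $\max(L,L')$ | $\min(U,V,U')$ | $b+b'$ |

In Steps 2–4, the specified levels of each sub-instance are the $\ell/2$ levels that follow the first $b$ levels of $F$.

### 4.4 Correctness of a round

Suppose the current state is $j$-valid with $j\le5$.

**The sub-instances.** Both $X$ and $X\cup G$ are accessible, and $r(X)\le2\ell$. By (V1) and (V3),
$$\omega(X)\le\Lambda s+2s+9\Lambda s\le12\Lambda s.$$
So Lemma 6 applies. The splitters lie in $X$, so the sets $G_i$ partition $G$.

Suppose Split succeeds. After reweighting, $\omega(X_i)\le4W/K=\Lambda t/8$, and every union of the $X_i$ has $r\le\ell/2$. Therefore:

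- each $(X_i,G_i)$ is an instance of type $(t,\ell/2)$;
- a union of at most $4M$ of them is an instance of type $(s/2,\ell/2)$.

Call a threshold $\theta$ *useful* if both of the following hold:

1. $\theta=\infty$ or $|G(\theta)|\ge2s$;
2. at most $4M$ indices $i$ have $|G_i(\theta)|>3t$.

**Lemma 8.** If Split succeeds, then some output in Step 2 is useful, except with probability $e^{-\lambda}$.

**Proof.** Take any thresholds $\theta_1,\dots,\theta_m$ with $\theta_i$ being $t$-correct for $G_i$. Sort them, and let $\theta$ occupy one of the positions $2M+1,\dots,4M$.

If $\theta\ne\infty$, the indices in the first $2M$ positions each contribute at least $t$ nodes to $G(\theta)$. So $|G(\theta)|\ge2Mt=2s$. Every index $i$ beyond position $4M$ has $|G_i(\theta)|\le|G_i(\theta_i)|\le3t$. Thus $\theta$ is useful, and at least $2M$ of the $\theta_i$ are useful.

Let $p_i$ be the probability that Select on $(X_i,G_i)$ gives a useful output, conditional on giving a $t$-correct one. Draw the $\theta_i$ from these conditional distributions and take expectations. This gives $\sum_ip_i\ge2M$.

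Since $t<s$, the induction hypothesis applies to these calls. Each trial in Step 2 is therefore useful with probability at least $\frac23\cdot\frac{2M}m\ge1/\gamma$. There are $\gamma\lambda$ independent trials. ∎

A *fault* is a failure of Split, an error of Count, or the absence of a useful output in Step 2. We include faults inside recursive calls to Advance. We do **not** include events inside the calls to Select in Step 2, since Lemma 8 already accounts for them.

**Lemma 9.** In the absence of faults, a round turns a $j$-valid state, $j\le5$, into a $(j+1)$-valid state. In particular, Advance returns a $2$-valid state.

**Proof.** We use induction on $\ell$. Advance for $\ell=1$ was treated above.

By (3), a useful output is declared high. So $V$ is at most some useful threshold, and at most $4M$ indices have $|G_i(V)|>3t$. A heavy index has $|G_i(V)|\ge4t$, so there are at most $4M$ heavy indices.

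Hence $(A',F')$ is an instance of type $(s/2,\ell/2)$. By induction, $(L',U',b')$ is $2$-valid for it:
$$|F'(L')|\le s,\qquad U'=\infty\ \text{ or }\ |F'(U')|\ge s/2,\tag{4}$$
$$|F'(U',b')|\le C_{\ell/2}\,s/2,\qquad b'\le\ell/2\le|F'(L')|/w+b'.\tag{5}$$

*(V1) and (V2).* The threshold $L^+$ is either $L$ or low. The threshold $U^+$ is either $U$ or high. Apply (3).

*(V3).* We have $U^+\le\min(U,V)$ and $b^+\le b+\ell/2$. So every node of $F(U^+,b^+)\setminus F(U,b)$ lies in $F(L)$ or in $G$. We count these nodes in three groups.

- At most $2s$ lie in $F(L)$.
- Each non-heavy gap contributes at most $|G_i(V)|<8t$. Together they contribute at most $8tm=8\gamma s$.
- At most $C_{\ell/2}s/2$ lie in $F'$. In Case I they belong to $F'(L')$, and (4) applies. In Case II there are none, since $b^+=b$. In Case III they belong to $F'(U',b')$, and (5) applies.

The total is at most $\Gamma s+C_{\ell/2}s/2=C_\ell s/2$, as required.

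*(V4).* The integer $b$ grows by at most $\ell/2$. We show that $\Phi=|F(L)|/w+b$ grows by at least $\ell/2$. Note that $F'$ is a subset of $F$ disjoint from $F(L)$.

- In Case I, $b$ grows by $\ell/2$.
- In Case II, $U'$ is low, so $U'\ne\infty$. By (4), $F(L)$ gains at least $s/2=w\ell/2$ nodes.
- In Case III, $\Phi$ gains at least $|F'(L')|/w+b'\ge\ell/2$, by (5). ∎

### 4.5 Select for $s>M\ell$

If $\ell=1$, run Advance. Otherwise apply six rounds to the initial state. In the absence of faults, (V4) and (V1) then give
$$b\ge3\ell-2s/w=\ell.$$
In both cases $F(U)=F(U,b)$, so (V3) gives $|F(U)|\le9\Lambda s$.

Now run Draw $50\Lambda\lambda$ times on $A\cup F(U)$, with $W=10\Lambda s$ and $R=2\ell$. Check every returned node. Output the least threshold $\theta$ among $U$ and the high samples.

**Correctness.** By (V2) and (3), either $\theta=\infty$ or $|F(\theta)|\ge s$. If $|F(U)|\le3s$, then $\theta$ is $s$-correct.

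Otherwise $F(U)$ contains the $s$ nodes of $F$ with ranks $2s+1,\dots,3s$. Each draw returns one of them with probability at least $1/(50\Lambda)$. So one is sampled, except with probability $e^{-\lambda}$. By (3) it is high, which gives $|F(\theta)|\le3s$.

**Error probability.** Unfold the calls to Advance, but not the calls to Select. For each $0\le i<\log_2\ell$ there are $6\cdot2^i$ rounds of type $(s/2^i,\ell/2^i)$. This is fewer than $6D$ rounds in all.

Including the final sampling and checks, there are $O(D\lambda^4)$ opportunities for failure. Each has probability at most $e^{-\lambda}$, conditional on no earlier failure. For large $c_0$, the total is at most $1/3$.

**Queries.** A round of type $(s,\ell)$ makes one call to Split and at most $n+m+2$ calls to Count. Together these cost
$$O\big(M\lambda\sqrt{\Lambda s\ell}\big)=O\big(\lambda^{11/2}\sqrt{s\ell}\big).$$
By induction, its calls to Select cost at most
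$$nB\sqrt{t\ell/2}\le\frac{nB}{\sqrt M}\sqrt{s\ell}\le\frac B{12\lambda}\sqrt{s\ell}.$$

For each $i$, the quantities $\sqrt{(s/2^i)(\ell/2^i)}$ sum to $6\sqrt{s\ell}$ over the $6\cdot2^i$ rounds. There are at most $\lambda$ values of $i$. The final sampling and checks cost $O(\lambda^{7/2}\sqrt{s\ell})$. The total is therefore at most
$$\big(c_1\lambda^{13/2}+B/2\big)\sqrt{s\ell},$$
where $c_1$ is an absolute constant independent of $B$. Enlarge $c_1$ to cover Section 4.2, and take $B=2c_1\lambda^{13/2}$. This proves the Claim and Proposition 7. ∎

The $s$-correct thresholds form an interval in the order. Taking the median of $O(\log(1/\delta))$ runs therefore reduces the error to $\delta$.

## 5. Proofs of Theorems 1 and 2

**Proposition 10.** Fix an admissible order and a set of *targets* recognizable from records. Let $Q$ be the rank of the first target, or $|\mathcal T|$ if there is none. With probability at least $1-\varepsilon$, we can find the first target, or report that there is none, within $O(\sqrt{Qd}\,\mathcal L(d,\varepsilon))$ queries, without knowing $Q$.

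**Proof.** Delete the strict descendants of targets. Make each remaining target the root of a new complete binary tree of height $d+4$. Place its new descendants immediately after it in the order, arranged in preorder.

The new order is admissible and the new depth is $O(d)$. Queries are simulated with constant overhead. The first target $z$, if it exists, still has rank $Q<2^{d+1}$.

For $s=1,2,4,\dots,2^{d+1}$, compute an $s$-correct threshold $\theta$ for the new tree, with error $\varepsilon/(d+2)$. If $\theta$ is a target or a descendant of one, stop and return that target. If $\theta=\infty$, stop and report that there is none. Assume that all these computations succeed.

Suppose $z$ exists. It and its descendants occupy the ranks from $Q$ to $Q+2^{d+5}-2$. While $s<2Q$, we have $3s<12\cdot2^d<2^{d+5}-1$. So $\theta$ is a node that either precedes $z$ or lies in the subtree of $z$. In the first case the algorithm continues, and in the second it returns $z$. At the first $s\ge Q$, the second case must hold.

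If there is no target, then $\theta=\infty$ at the latest at the first $s>Q$.

In either case the algorithm stops with $s\le2Q$. Summing the geometric series of costs gives the bound. ∎

**Proof of Theorem 1.** Order the nodes by cost, breaking ties by preorder, and let the targets be the solutions. The first target is optimal, and $Q\le T_{\min}$. Apply Proposition 10. ∎

**Proof of Theorem 2.** Order the nodes by the time at which the classical search would expand them if it never stopped. Parents precede children.

To see that this order is admissible, let $Z$ be any ancestor-closed set. Whenever the search expands a node of $Z$, that node has the least priority among the active nodes of $Z$. Expansions outside $Z$ activate no node of $Z$. So the order restricted to $Z$ is the order produced by searching $Z$ alone. Taking $Z$ to be the union of two root paths shows that two nodes can be compared from their records.

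Part (a) now follows from Proposition 10.

For (b), take $s=1,2,4,\dots$. Use Proposition 7 to obtain an initial segment $Z$ of the order. It has size $O(s)$, and it either has size $\Omega(s)$ or is the whole tree. Let $Z^+$ consist of $Z$ and its children. Find the cheapest solution in $Z^+$ and the cheapest node in $Z^+\setminus Z$. Stop and return that solution if rule (b) holds, treating an empty minimum as $\infty$.

Each minimization is an application of Proposition 10 to a tree of size $O(s)$. Start from $Z^+$ and give each candidate node an extra leaf child. Make these leaves the targets. Order the old nodes first, in preorder, and then the new leaves by their parents' costs, with ties broken by preorder.

Every solution outside $Z$ has an ancestor in $Z^+\setminus Z$. So a returned solution costs at most $c_{\min}+\eta$.

As $Z$ grows, the best discovered cost cannot increase and the cheapest active cost cannot decrease. Hence the algorithm stops once $|Z|\ge Q$, which happens for some $s=O(Q)$. Give each of the $O(d)$ subroutine calls error $\varepsilon/O(d)$ and sum the costs. ∎

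## 6. The lower bound

The bound $\Omega(\sqrt{Td})$ is known; [1] attributes it to [14]. For completeness, here is a proof in our model for $d\ge4$ and $d\le T\le2^{d/2}$, with costs in $\{0,1\}$.

Put $h=\lfloor d/2\rfloor$ and $q=\lfloor T/(h+2)\rfloor$, and let $y\in\{0,1\}^{q\times h}$. Take a balanced binary tree with $q$ leaves, labelled $(i,0,0)$. For $j<h$, give the node $(i,j,p)$ the single child $(i,j+1,p\oplus y_{i,j+1})$. All costs are $0$, except that leaves $(i,h,0)$ have cost $1$.

The tree has at most $T$ nodes and depth at most $d$. A tree query takes $O(1)$ queries to $y$. A leaf of cost $0$ exists exactly when some row of $y$ has odd parity.

Relate each matrix with all rows even to the $qh$ matrices obtained by flipping one bit. Each of the latter is related to $h$ matrices of the former kind. For a given matrix and position, at most one related matrix differs from it at that position. Ambainis's adversary theorem [15] then gives the lower bound
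$$\Omega\big(\sqrt{qh\cdot h}\big)=\Omega(\sqrt{Td}).$$

This applies both to branch-and-bound and to finding a marked node. Whether the remaining factor $\operatorname{polylog}(d)$ in Theorem 1 can be removed is left open.
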